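\documentclass[12pt]{amsart}
\usepackage{amssymb}
\title[Resolutions in basic $\sl_2$-categorifications]{Projective resolutions of standard objects in basic $\sl_2$-categorifications: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\renewcommand{\sl}{\mathfrak{sl}}
\newcommand{\Cat}{\mathcal{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Fun}{\mathcal{F}}
\newcommand{\Eun}{\mathcal{E}}
\newcommand{\HH}{\mathsf{H}}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\begin{document}
\begin{abstract}
Losev determined the minimal projective resolutions of the standard objects in a basic highest weight
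$\sl_2$-categorification. We give a short proof of his theorem, valid over any field. We show that a simple
object is invariant under the copy of $\sl_2$ acting on the tensor factors enclosed by any cup of its label.
The Ext's from the standard objects then follow from one long exact sequence for each cup.
The argument needs no character formula, canonical basis or uniqueness theorem.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Highest weight $\sl_2$-categorifications were defined by Losev, \cite{L1,L2}. They are the categorical actions of
Chuang and Rouquier, \cite{CR}, that respect a highest weight structure. Their building blocks are the
{\it basic} ones, whose Grothendieck group is $(\Q^2)^{\otimes n}$ with the standard objects
$\Delta(t)$, $t\in\{+,-\}^n$, as the monomial basis. The main result of \cite{L2}, Theorem 6.1 there,
gives the minimal projective resolutions of these objects. It can be stated as follows. Match the signs of
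$s\in\{+,-\}^n$ as brackets, with $-$ opening and $+$ closing, and call the matched pairs {\it cups}.
Then $\Ext^i(\Delta(t),L(s))$ is one-dimensional if $t$ arises from $s$ by reversing $i$ cups, and is zero otherwise.

We know of two approaches to this theorem. The proof in \cite{L2} first identifies the classes of the projectives
with Lusztig's canonical basis and decomposes the objects $EP(t)$. This uses \cite{FKK} and the main theorem of
\cite{L1}. It then lists the occurrences of each projective in a non-minimal resolution and proves that the
unwanted ones cancel. The other approach invokes the uniqueness theorem of Losev and Webster, \cite{LW},
and computes in a model. In characteristic $0$ one can use the category $\mathcal{O}$ and Kazhdan--Lusztig theory. In general
one can use Webster's tensor product algebras, which are related in \cite{W}, through the geometry of Grassmannians,
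to the generalized arc algebras studied in \cite{BS}.

Our proof is modelled on the case $s=-+$. Here $FL(s)=0$, so there are no Ext's from $E\Delta(++)$ to $L(s)$.
Since $E\Delta(++)$ is an extension of $\Delta(+-)$ by $\Delta(-+)$, reversing the cup shifts the Ext's by one degree.
To repeat this for an arbitrary cup, we need a substitute for $E\Delta(t)$ in which only the signs in a given interval
$W$ are changed. We construct such an object together with a projective resolution, and record a single fact
about that resolution: the classes of its terms are orthogonal to the invariants of the copy of $\sl_2$ acting on
the factors in $W$. The Euler pairing with a projective is the dimension of a Hom space. So this numerical fact
already forces all the required Ext's to vanish, and the differentials never have to be examined.

Several ingredients come from earlier work. Categorical splitting, our Proposition \ref{Prop:split}, is due to Losev,
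\cite[Section 5]{L2}, and was generalized in \cite{LW}. We prove it in full. Where Losev makes a generic choice
of a divided power, we use one Hecke relation, which shortens the argument and removes his assumptions on the field.
The cone in the proof of Proposition \ref{Prop:resol} is also his, \cite[6.2]{L2}. The invariant vectors attached to cups
appear in \cite{FKK}, and their categorical counterparts for neighboring tensor factors in \cite{BFK,W}.
Our contribution is the argument with intervals in Section \ref{S_resol}. Apart from textbook facts on highest weight
categories, the only results we quote are the general properties of $E^{(m)}$ from \cite{CR} stated in Subsection \ref{SS_CR}.

The paper is organized as follows. Sections \ref{S_not} and \ref{S_basic} contain notation and standard material.
Section \ref{S_split} treats the splitting. In Section \ref{S_resol} we state and prove the main result, Theorem \ref{Thm:main}.

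\section{Notation}\label{S_not}
Throughout, $\K$ is an arbitrary field, and categories and functors are $\K$-linear. The left and right adjoints of a functor
$\varphi$ are denoted by $\varphi^!$ and $\varphi^*$.

Set $\Lambda_n:=\{+,-\}^n$. We write $t\leqslant s$ if $t$ and $s$ have equally many pluses and each initial segment
of $t$ has at least as many pluses as the corresponding segment of $s$. So moving a plus to the left makes a word smaller.

Let $V=\Q v_+\oplus\Q v_-$ be the $\sl_2$-module with $ev_+=v_-$, $fv_-=v_+$, $ev_-=fv_+=0$.
We equip $V^{\otimes n}$ with the form $\langle\cdot,\cdot\rangle$ for which the monomials
$v_t:=v_{t_1}\otimes\ldots\otimes v_{t_n}$ are orthonormal. For an interval $W\subset[1,n]$, let $e_W,f_W$ be the
operators $e,f$ acting only on the factors in $W$. Thus $e_Wv_t$ is the sum of the $v_u$ with $u$ obtained from $t$ by turning one plus
in $W$ into a minus. The operators $e_W$ and $f_W$ are adjoint to each other.

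\section{Basic categorifications}\label{S_basic}
\subsection{Reminder on highest weight categories}
By a highest weight category $\Cat$ we mean the category of finite dimensional modules over a split quasi-hereditary
$\K$-algebra. We write $L(t),P(t),\Delta(t),\nabla(t)$ for the simple, projective, standard and costandard objects,
$\Cat^\Delta,\Cat^\nabla$ for the subcategories of standardly and costandardly filtered objects, and $[\Cat]$ for the rational
Grothendieck group. The following facts are standard, see \cite{CPS} and \cite[Appendix]{D}.
\begin{itemize}
\item[(A)] We have $\End(\Delta(t))=\K$ and $\dim\Ext^i(\Delta(t),\nabla(u))=\delta_{i0}\delta_{tu}$. An object $N$ lies in
$\Cat^\nabla$ if and only if $\Ext^1(\Delta(t),N)=0$ for all $t$. The category $\Cat^{opp}$ is highest weight, with standard
objects $\nabla(t)$.
\item[(B)] The global dimension of $\Cat$ is finite. The syzygies of an object of $\Cat^\Delta$ lie in $\Cat^\Delta$, and
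its standard filtration can be arranged with larger labels closer to the bottom. The space $\Ext^\bullet(\Delta(t),L(s))$
is zero unless $t\leqslant s$, and is $\K$ in degree $0$ if $t=s$.
\item[(C)] Let $\iota:\Cat'\hookrightarrow\Cat$ be the Serre subcategory attached to a poset ideal and let
$\pi:\Cat\rightarrow\Cat''$ be the quotient by it. Both $\Cat'$ and $\Cat''$ are highest weight, and $\iota,\pi$ match the
simple, standard and costandard objects having the same label. The functors $\iota^!,\pi^!$ are exact on standardly filtered objects,
and $\pi\pi^!\cong\operatorname{id}$. The functor $\pi^!$ sends each standard object to the one with the same label, and
$\iota^!$ kills the standard objects with labels outside the ideal. For $N\in\Cat^\Delta$ the natural sequence
$0\rightarrow\pi^!\pi N\rightarrow N\rightarrow\iota\iota^!N\rightarrow0$ is exact.
\end{itemize}
The five lemma, applied to standard filtrations and then to projective presentations, gives one more fact.
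\begin{itemize}
\item[(D)] Let $\varphi,\psi$ be right exact functors on $\Cat$ that are exact on $\Cat^\Delta$. A morphism between their
restrictions to $\Cat^\Delta$ extends uniquely to a morphism $\varphi\rightarrow\psi$. If it is invertible on all standard objects,
then the extension is invertible.
\end{itemize}

\subsection{Definition}
An $\sl_2$-categorification, \cite[5.1, 5.2]{CR}, has exact biadjoint endofunctors $E,F$ that induce an $\sl_2$-action on
$[\Cat]$ for which the classes of simples are weight vectors. It also has endomorphisms $X$ of $E$ and $T$ of $E^2$ satisfying
the relations of the affine Hecke algebras with a parameter $q\in\K^\times$ (degenerate if $q=1$). Finally, $X-a$ is nilpotent
for some $a\in\K$, and $a\neq0$ if $q\neq1$. For $X_1:=X1_E$ and $X_2:=1_EX$, the relations give
\begin{equation}\label{eq:Hecke}
X_2T-TX_1=\begin{cases}1,&q=1,\\(q-1)X_2,&q\neq1.\end{cases}
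\end{equation}
In particular, $X_1,X_2,T$ cannot act on a one-dimensional space with $X_1=X_2=a$.

Following \cite{L2}, a {\it basic categorification of size $n$} is an $\sl_2$-categorification on a highest weight category
$\Cat$ with poset $\Lambda_n$ such that $E,F$ preserve $\Cat^\Delta$ and induce $e,f$ under the identification
$[\Cat]=V^{\otimes n}$, $[\Delta(t)]=v_t$. We drop the additional hypotheses on $\K$ made in \cite{L2}.
Note that $E,F$ preserve projectives, because their right adjoints are exact.

\subsection{Two symmetries}\label{SS_sym}
Let $\Cat$ be basic. Define a linear isomorphism $\ch:[\Cat]\rightarrow V^{\otimes n}$ by $\ch\nabla(t):=v_t$. Then $\ch L(s)$
equals $v_s$ plus a combination of the $v_t$ with $t<s$. By (A),
\begin{equation}\label{eq:Euler}
\sum_i(-1)^i\dim\Ext^i(M,N)=\langle[M],\ch N\rangle.
\end{equation}
We have $\Ext^i(M,EN)=\Ext^i(FM,N)$ and $\Ext^i(M,FN)=\Ext^i(EM,N)$. Together with (A) and (\ref{eq:Euler}), this shows that $E,F$ preserve
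$\Cat^\nabla$ and that $\ch EN=e\ch N$, $\ch FN=f\ch N$. So $\Cat^{opp}$, with the same $E,F,X,T$, is basic as well.

The second symmetry exchanges left and right. Let $\bar{t}$ be $t$ read backwards with all signs changed. This
is an automorphism of the poset $\Lambda_n$. Let $\bar{\Cat}$ be $\Cat$ with the labels changed by $t\mapsto\bar{t}$ and with $E,F$
interchanged. The Hecke action on the powers of $F$ is given by the transposes, under the adjunction, of $T$ and of $X^{-1}$
(of $-X$ if $q=1$). Then $\bar{\Cat}$ is basic. The passage to $\bar{\Cat}$ replaces $e_W,f_W$ by $f_{\bar{W}},e_{\bar{W}}$, where
$\bar{W}:=n+1-W$.

\subsection{Simples killed by $E$}\label{SS_CR}
In any $\sl_2$-categorification the following holds, \cite[Lemma 5.13, Proposition 5.20(a),(b)]{CR}. There are decompositions
$E^m\cong(E^{(m)})^{\oplus m!}$ and $F^m\cong(F^{(m)})^{\oplus m!}$. If $L$ is simple, then $F^{(m)}L$ is zero or has simple socle,
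and $E^{(m)}L$ is simple for the largest $m$ with $E^mL\neq0$. The same holds with $E,F$ interchanged. We use only
the following well-known consequence.

\begin{Lem}\label{Lem:CR}
Let $x=\sum_Lc_L[L]$ be a combination of classes of distinct simples. If $ex=0$, then $EL=0$ whenever $c_L\neq0$. The same holds for $f$ and $F$.
\end{Lem}
\begin{proof}
Let $m$ be maximal such that $E^mL\neq0$ for some $L$ with $c_L\neq0$. For each such $L$, the object $L':=E^{(m)}L$ is simple,
and $L$ is the socle of $F^{(m)}L'$ by adjunction. So the objects $L'$ are pairwise non-isomorphic, and $e^mx\neq0$. Hence $m=0$.
\end{proof}

\section{Categorical splitting}\label{S_split}
Let $\Cat$ be basic of size $n\geqslant1$. The words ending in a minus form a poset ideal. Let $\iota:\Cat_-\hookrightarrow\Cat$
and $\pi:\Cat\rightarrow\Cat_+$ be the corresponding subcategory and quotient. We label the objects of $\Cat_\pm$ by $\Lambda_{n-1}$,
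so that $\iota\Delta_-(t)=\Delta(t-)$ and $\pi^!\Delta_+(t)=\Delta(t+)$. The functor $E$ is exact and sends each $\Delta(t-)$ into $\Cat_-$,
so it preserves $\Cat_-$. It therefore induces exact endofunctors $E_\pm$ of $\Cat_\pm$, which inherit $X$ and $T$. By (C), they preserve
$\Cat^\Delta_\pm$ and induce $e$ on $V^{\otimes n-1}$. Set
$$\Eun:=\iota^!E\pi^!:\Cat_+\rightarrow\Cat_-,\qquad\Fun:=\pi F\iota:\Cat_-\rightarrow\Cat_+.$$
For $M\in\Cat_+^\Delta$, applying (C) to $N=E\pi^!M$ gives a natural exact sequence
\begin{equation}\label{eq:main}
0\rightarrow\pi^!E_+M\rightarrow E\pi^!M\rightarrow\iota\Eun M\rightarrow0.
\end{equation}

\begin{Prop}\label{Prop:split}
\begin{enumerate}
\item The functors $\Eun,\Fun$ are quasi-inverse equivalences that preserve the labels of standard objects, and hence of simple objects.
\item There are functors $F_\pm$ such that $(\Cat_\pm,E_\pm,F_\pm)$ are basic categorifications of size $n-1$.
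\end{enumerate}
\end{Prop}
\begin{proof}
{\it Step 1.} The functor $\Fun$ is exact, and its left adjoint $\Eun$ is exact on $\Cat^\Delta_+$. The standard filtrations of
$E\Delta(t+)$ and $F\Delta(t-)$ give $\Eun\Delta_+(t)\cong\Delta_-(t)$ and $\Fun\Delta_-(t)\cong\Delta_+(t)$.
On a standard object, the unit and the counit are nonzero, since they correspond to identity maps of nonzero objects. As
$\End(\Delta_\pm(t))=\K$, they are invertible there. Now (1) follows from (D).

{\it Step 2.} Set $\Phi:=\iota^!E^2\pi^!$. We claim that
\begin{equation}\label{eq:iso}
\Eun E_+\cong E_-\Eun,\qquad\Phi\cong(E_-\Eun)^{\oplus2}.
\end{equation}
Applying $\iota^!E$ to (\ref{eq:main}), we get a natural exact sequence in $\Cat_-^\Delta$,
\begin{equation}\label{eq:second}
0\rightarrow\Eun E_+M\xrightarrow{\alpha}\Phi M\xrightarrow{\beta}E_-\Eun M\rightarrow0.
\end{equation}
The operators $X_1,X_2,T$ act on $\Phi M$. The first two preserve the image of $\alpha$, by the naturality of $X$ and of the
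sequence in (C). It is enough to show that $\beta T\alpha$ is invertible for $M=\Delta_+(t)$. Indeed, then
$(\alpha,T\alpha):(\Eun E_+M)^{\oplus 2}\rightarrow\Phi M$ is invertible too, and (D) yields (\ref{eq:iso}).

For $M=\Delta_+(t)$, both outer terms of (\ref{eq:second}) have class $ev_t$, a sum of distinct monomials. So, for any $u$, the functor
$\Hom(\bullet,\nabla_-(u))$ turns (\ref{eq:second}) into an exact sequence $0\rightarrow U'\rightarrow U\rightarrow U''\rightarrow0$
with $\dim U'\leqslant1$. If $U'$ is a line, then $X_1,X_2$ act on it by $a$, so by (\ref{eq:Hecke}) it is not stable under $T$.
Thus the map $U'\rightarrow U''$ induced by $\beta T\alpha$ is always injective. This means that the cokernel of $\beta T\alpha$ has no
nonzero map to any $\nabla_-(u)$, so it is zero. A surjection between objects of the same class is invertible, and (\ref{eq:iso}) is proved.

{\it Step 3.} The functor $E_-$ has adjoints $E_-^!=\iota^!F\iota$ and $E_-^*=\iota^*F\iota$. Taking right adjoints in the second isomorphism of (\ref{eq:iso}),
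we get $\pi F^2\iota\cong\Fun(E_-^*)^{\oplus2}$. The same statement for $\Cat^{opp}$ reads $\pi F^2\iota\cong\Fun(E_-^!)^{\oplus2}$.
Since $\Fun$ is an equivalence, $E_-^*$ and $E_-^!$ are exact and $(E_-^*)^{\oplus2}\cong(E_-^!)^{\oplus2}$.
Exact functors are given by finite dimensional bimodules, so $E_-^*\cong E_-^!$ by the Krull--Schmidt theorem.
Thus $F_-:=\iota^!F\iota$ is biadjoint to $E_-$. By (C), it preserves $\Cat_-^\Delta$ and induces $f$. This proves (2) for $\Cat_-$.
For $\Cat_+$, take $F_+:=\Fun F_-\Eun$ and use the first isomorphism of (\ref{eq:iso}).
\end{proof}

\section{Projective resolutions of standards}\label{S_resol}
\subsection{Main result}
We use the terminology of \cite[6.1]{L2}. A {\it division} $D$ of $t\in\Lambda_n$ is a partition of $[1,n]$ into two possibly empty sets
$I_+,I_-$ and a collection of pairs, with the following properties.
\begin{itemize}
\item The word $t$ has pluses on $I_+$ and minuses on $I_-$, and $I_+$ lies to the left of $I_-$.
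\item The two positions of each pair carry opposite signs.
\item No two pairs cross, and no pair encloses an element of $I_+\sqcup I_-$.
\end{itemize}
(The condition on the signs on $I_\pm$ is implicit in \cite{L2}.) Let $d(D)$ be the number of pairs that read $+-$, and let $t^D$ be the word
obtained by changing all of these pairs to $-+$.

\begin{Thm}[{\cite[Theorem 6.1]{L2}}]\label{Thm:main}
Let $\Cat$ be a basic categorification of size $n$ and let $t\in\Lambda_n$. The $i$th term of the minimal projective resolution of $\Delta(t)$ is
$\bigoplus_DP(t^D)$, where $D$ runs over the divisions of $t$ with $d(D)=i$. Equivalently, $\Ext^i(\Delta(t),L(s))$ is one-dimensional
if $s=t^D$ for a division $D$ with $d(D)=i$, and is zero otherwise.
\end{Thm}

Let us restate this in terms of $s$. Read $-$ as an opening bracket and $+$ as a closing one. A {\it cup} of $s$ is a pair of positions $j<k$
whose brackets match. The positions strictly between $j$ and $k$ are then covered by smaller cups, and the unmatched positions of $s$ read $+\ldots+-\ldots-$.
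Whether $(j,k)$ is a cup depends only on $s_j,\ldots,s_k$, and $s\mapsto\bar{s}$ takes cups to cups. To {\it reverse} a cup is to exchange its two signs.

The pairs of a division $D$ of $t$ are exactly the cups of $t^D$. So $t^D$ determines $D$, and $t$ arises from $t^D$ by reversing $d(D)$ cups.
Conversely, if $t$ arises from $s$ by reversing $i$ cups, then the cups and the unmatched positions of $s$ form a division $D$ of $t$ with $t^D=s$ and $d(D)=i$.
The multiplicity of $P(s)$ in the $i$th term of the minimal resolution is $\dim\Ext^i(\Delta(t),L(s))$. So both forms of the theorem amount to
\begin{equation}\label{eq:goal}
\dim\Ext^i(\Delta(t),L(s))=\begin{cases}1,&\text{if $t$ arises from $s$ by reversing $i$ cups},\\0,&\text{otherwise}.\end{cases}
\end{equation}

\subsection{Resolutions attached to an interval}
For a nonempty interval $W=[j,k]\subset[1,n]$, set
$$N_W:=\operatorname{im}e_W+\operatorname{im}f_W=V^{\otimes j-1}\otimes\left(eV^{\otimes|W|}+fV^{\otimes|W|}\right)\otimes V^{\otimes n-k}.$$
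This is a tensor product of $\sl_2$-modules, and so an $\sl_2$-submodule of $V^{\otimes n}$. Hence its orthogonal complement
$N_W^\perp=\ker e_W\cap\ker f_W$ is a submodule as well.

\begin{Prop}\label{Prop:resol}
Let $g$ be $e_W$ or $f_W$, and let $t\in\Lambda_n$. There is an object $Q\in\Cat^\Delta$ of class $gv_t$ that has a finite projective
resolution all of whose terms have classes in $N_W$.
\end{Prop}
\begin{proof}
We use induction on $n$, for all basic categorifications at once. If $W=[1,n]$, apply $E$ or $F$ to $\Delta(t)$ and to a finite projective resolution of it.
Otherwise, passing to $\bar{\Cat}$ if necessary, we may assume that $n\notin W$. Then $N_W=N'_W\otimes V$, where $N_W'$ is the analogous submodule of $V^{\otimes n-1}$.

Let $t'$ be $t$ without its last sign. The induction hypothesis for $\Cat_+$ gives $Q'\in\Cat_+^\Delta$ of class $gv_{t'}$ with a finite projective resolution $P_\bullet$
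such that $[P_i]\in N'_W$. If $t=t'+$, take $Q:=\pi^!Q'$. By (B) and (C), $\pi^!P_\bullet$ is a projective resolution of $Q$. Its terms have classes
$[P_i]\otimes v_+\in N_W$.

If $t=t'-$, take $Q:=\iota\Eun Q'$. The complex $\iota\Eun P_\bullet$ resolves $Q$. So, by (\ref{eq:main}), does the cone of
$$\pi^!E_+P_\bullet\rightarrow E\pi^!P_\bullet.$$
Both complexes consist of projectives; for the first one we use Proposition \ref{Prop:split}(2). Their terms have classes
$(e[P_i])\otimes v_+$ and $e([P_i]\otimes v_+)$. These lie in $N_W$ because $N'_W$ and $N_W$ are submodules.
\end{proof}

We say that an object $M\in\Cat$ is {\it $W$-invariant} if $\ch M\in N_W^\perp$. In that case $FM$ is $W$-invariant too.

\begin{Cor}\label{Cor:vanish}
Let $M$ be $W$-invariant. Then $\Ext^\bullet(Q,M)=0$ for every $Q$ as in Proposition \ref{Prop:resol}, and all subquotients of $M$ are $W$-invariant.
\end{Cor}
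\begin{proof}
If $P$ is projective and $[P]\in N_W$, then $\dim\Hom(P,M)=\langle[P],\ch M\rangle=0$. So $\Hom(P,M')=0$ for every subquotient $M'$ of $M$,
and therefore $\Ext^\bullet(Q,M')=0$. The classes of the objects $Q$ span $N_W$, so $\ch M'\in N_W^\perp$ by (\ref{eq:Euler}).
\end{proof}

\subsection{Invariance of simples}
\begin{Prop}\label{Prop:inv}
If $(j,k)$ is a cup of $s$ and $W=[j,k]$, then $L(s)$ is $W$-invariant.
\end{Prop}
\begin{proof}
We use the same induction. Suppose that $W=[1,n]$, so that the cups of $s$ cover all positions. Let $\xi\in V^{\otimes n}$ be obtained by placing
$v_-\otimes v_+-v_+\otimes v_-$ on each cup. Then $e\xi=f\xi=0$, and $\xi$ equals $v_s$ plus a combination of the $v_t$ with $t<s$.
So $\ch L(s)$ has coefficient $1$ in the expansion of $\xi$ in the basis $\{\ch L(u)\}$. Lemma \ref{Lem:CR} gives $EL(s)=FL(s)=0$.

Otherwise, passing to $\bar{\Cat}$ if necessary, we may assume that $n\notin W$. Let $s'$ be $s$ without its last sign. We have
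$\ch L(s'-)=\ch L_-(s')\otimes v_-$, so $L(s'-)$ is $W$-invariant by the induction hypothesis for $\Cat_-$. Hence so is $FL(s'-)$.
Since $\pi FL(s'-)=\Fun L_-(s')=L_+(s')$, the object $L(s'+)$ is a subquotient of $FL(s'-)$. It is $W$-invariant by Corollary \ref{Cor:vanish}.
\end{proof}

\subsection{Proof of the main theorem}
Fix $s$ and set $\HH^i(t):=\Ext^i(\Delta(t),L(s))$ for $i\in\Z$.

\begin{Lem}\label{Lem:cup}
Let $(j,k)$ be a cup of $s$, and let $t\in\Lambda_n$.
\begin{itemize}
\item[(a)] If $t_j=t_k$, then $\HH^\bullet(t)=0$.
\item[(b)] If $(t_j,t_k)=(-,+)$ and $\hat{t}$ is obtained from $t$ by exchanging these two signs, then $\HH^{i+1}(\hat{t})\cong\HH^i(t)$ for all $i\in\Z$.
\end{itemize}
\end{Lem}
\begin{proof}
We use induction on $k-j$. If $t$ has equal signs on some cup of $s$ nested in $(j,k)$, then all spaces in question vanish, by (a) for that cup.
So assume that $t$ has opposite signs on each of the nested cups.

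Set $W:=[j,k]$. Let $u$ be a word that agrees with $t$ outside $\{j,k\}$, and let $Q$ be the object of class $gv_u$ from Proposition \ref{Prop:resol}.
By Proposition \ref{Prop:inv} and Corollary \ref{Cor:vanish},
$$\Ext^\bullet(Q,L(s))=0.$$
The label of each standard factor of $Q$ is obtained by changing one sign of $u$ in $W$. If this sign is strictly between $j$ and $k$, then the new label has equal signs
on a nested cup, and the factor has no Ext's to $L(s)$. Call such factors {\it negligible}.

To prove (a), take $(u_j,u_k)=(+,-)$, with $g=e_W$ if $t_j=t_k=-$ and $g=f_W$ if $t_j=t_k=+$. All factors of $Q$ other than a single
$\Delta(t)$ are negligible. So $\HH^\bullet(t)\cong\Ext^\bullet(Q,L(s))=0$.

To prove (b), take $(u_j,u_k)=(+,+)$ and $g=e_W$. The labels of the factors of $Q$ form a chain, with largest element $t$ and smallest element $\hat{t}$.
By (B), $Q$ has a filtration with $\Delta(t)$ at the bottom, $\Delta(\hat{t})$ at the top and negligible factors in between. The long exact sequences give
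$$\HH^i(t)\cong\Ext^{i+1}(Q/\Delta(t),L(s))\cong\HH^{i+1}(\hat{t}).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
We verify (\ref{eq:goal}). If $t$ arises from $s$ by reversing $d$ cups, then Lemma \ref{Lem:cup}(b) gives $\HH^i(t)\cong\HH^{i-d}(s)$.
By (B), this space is $\K$ for $i=d$ and is zero otherwise.

Conversely, suppose that $\HH^\bullet(t)\neq0$. By Lemma \ref{Lem:cup}(a), $t$ has opposite signs on every cup of $s$. Let $t^\circ$ be obtained from $t$ by
making all these cups read $-+$. Then $\HH^\bullet(t^\circ)\neq0$ by Lemma \ref{Lem:cup}(b), so $t^\circ\leqslant s$ by (B).
The words $t^\circ$ and $s$ agree on the cups of $s$, and hence have equally many pluses on the remaining positions. On those positions $s$ has all its pluses
to the left of its minuses, so $s\leqslant t^\circ$. Therefore $t^\circ=s$, that is, $t$ arises from $s$ by reversing some cups.
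\end{proof}

\begin{thebibliography}{BFK}
\bibitem[BFK]{BFK} J. Bernstein, I. Frenkel, M. Khovanov, {\it A categorification of the Temperley--Lieb algebra and Schur quotients of
$U(\sl_2)$ via projective and Zuckerman functors}. Selecta Math. (N.S.) 5 (1999), 199--241.
\bibitem[BS]{BS} J. Brundan, C. Stroppel, {\it Highest weight categories arising from Khovanov's diagram algebra II: Koszulity}.
Transform. Groups 15 (2010), 1--45. arXiv:0806.3472.
\bibitem[CR]{CR} J. Chuang, R. Rouquier, {\it Derived equivalences for symmetric groups and $\sl_2$-categorification}.
Ann. of Math. (2) 167 (2008), 245--298. arXiv:math/0407205.
\bibitem[CPS]{CPS} E. Cline, B. Parshall, L. Scott, {\it Finite dimensional algebras and highest weight categories}.
J. Reine Angew. Math. 391 (1988), 85--99.
\bibitem[D]{D} S. Donkin, {\it The $q$-Schur algebra}. London Math. Soc. Lecture Note Ser. 253, Cambridge University Press, 1998.
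\bibitem[FKK]{FKK} I. Frenkel, M. Khovanov, A. Kirillov, Jr., {\it Kazhdan--Lusztig polynomials and canonical basis}.
Transform. Groups 3 (1998), 321--336.
\bibitem[L1]{L1} I. Losev, {\it Highest weight $\sl_2$-categorifications I: crystals}. Math. Z. 274 (2013), 1231--1247. arXiv:1201.4493.
\bibitem[L2]{L2} I. Losev, {\it Highest weight $\sl_2$-categorifications II: structure theory}. Trans. Amer. Math. Soc. 367 (2015), 8383--8419. arXiv:1203.5545.
\bibitem[LW]{LW} I. Losev, B. Webster, {\it On uniqueness of tensor products of irreducible categorifications}.
Selecta Math. (N.S.) 21 (2015), 345--377. arXiv:1303.1336.
\bibitem[W]{W} B. Webster, {\it Tensor product algebras, Grassmannians and Khovanov homology}. arXiv:1312.7357.
\end{thebibliography}
\end{document}
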